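# A short proof of the Goren–Lauter counting formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goren and Lauter extended the counting formula behind Gross and Zagier's theorem on singular moduli to totally real fields of narrow class number one. We give a short proof of both its algebraic and its geometric half. The algebraic half follows from a commutator identity applied to two lattices. The geometric half follows from one recursion for valuations on a Dieudonné module. The argument works modulo all powers of $p$ in every dimension. It also gives a closed formula with no class group condition, valid for even discriminants as well.

## 1. Statements

### Notation

Let $L$ be a totally real field of degree $g$ and narrow class number one, and put $O=O_L$. Then $O$ is a principal ideal domain and its totally positive units are squares. Let $K,K'$ be non-isomorphic totally imaginary quadratic extensions of $L$. Traces and norms are taken down to $L$. Write
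$$O_K=O[t],\quad O_{K'}=O[\omega],\quad \sqrt d=t-\bar t,\quad d'=(\omega-\bar\omega)^2,\quad m(x)=\frac{dd'-x^2}{4}.$$
Since $K\not\cong K'$, we have $m(x)\ne0$ for all $x\in L$.

Let $w_K$ be the number of roots of unity in $K$, and let $\mathcal D=\sqrt d\,O_K$. The letter $\mathfrak q$ always denotes a prime of $L$ dividing $d$, and $\tilde{\mathfrak q}$ is the prime of $K$ above it. Let $\mathcal C$ be the set of squarefree products of the $\tilde{\mathfrak q}$. A prime used as a subscript on a ring or module denotes completion.

For a nonzero ideal $\mathfrak n\subset O$, define the finite set
$$X(\mathfrak n)=\{x\in O:\ x\equiv \operatorname{Tr}(t)\operatorname{Tr}(\omega)\bmod 2,\ \ m(x)\in\mathfrak n,\ \ m(x)\text{ totally positive}\}.$$
For $x\in X(\mathfrak n)$ put
$$\delta(x)=2^{\#\{\mathfrak q\,:\ \mathfrak q\mid m(x)\}}.$$
If $d$ is prime to $2$, then $\mathfrak q\mid m(x)$ is equivalent to $\mathfrak q\mid x$, so this is the weight used in [GL].

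For an order $R$ in a quaternion algebra over $L$, put
$$E(R)=\{\varphi\in R:\ \operatorname{Trd}\varphi=\operatorname{Tr}\omega,\ \operatorname{Nrd}\varphi=\mathrm N\omega\}.$$
This is the set of $O$-algebra embeddings $O_{K'}\to R$.

### The algebraic formula

We use the setting of [GL, §6.1]. Let $p$ be a prime unramified in $K$, and let $d$ be prime to $2$. The algebra $B_{p,L}=B_{p,\infty}\otimes_{\mathbb Q} L$ is presented as
$$B_{p,L}=K\oplus Kj,\qquad ja=\bar aj\ \ (a\in K),\qquad j^2=\alpha_0p. \tag{P}$$
Here $\alpha_0\in O$ is totally negative and prime to $d$, we have $\alpha_0O_K=\mathcal A\bar{\mathcal A}$, and $\alpha_0p$ has a fixed square root $\lambda_{\mathfrak q}$ modulo each $\mathfrak q$. Remark 6 shows that such a presentation exists under the hypotheses of [GL].

Take a nonzero ideal $\mathfrak a\subset O_K$, a vector of signs $\varepsilon=(\varepsilon_{\mathfrak q})$, and a nonzero $\ell\in O$ prime to $d$. Choose $\lambda\in O$ such that $\lambda\equiv\varepsilon_{\mathfrak q}\lambda_{\mathfrak q}\bmod\mathfrak q$ for all $\mathfrak q$ and $\lambda\mathcal A^{-1}\mathfrak a^{-1}\bar{\mathfrak a}$ is integral. Define
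$$\begin{aligned}
R(\mathfrak a,\varepsilon,\ell)&=\{\alpha+\beta j:\ \beta\in\mathcal D^{-1}\ell\mathcal A^{-1}\mathfrak a^{-1}\bar{\mathfrak a},\ \ \alpha-\lambda\beta\in O_K\},\\
S_1(\mathfrak a,x,\ell)&=\{\gamma\in\mathcal A^{-1}\mathfrak a^{-1}\bar{\mathfrak a}:\ \gamma\bar\gamma=-m(x)/(\alpha_0p\ell^2)\},\\
S_2(\mathfrak a,x,\ell)&=\{\mathfrak b\subset O_K:\ \mathrm N\mathfrak b=(m(x)/(p\ell^2)),\ \ [\mathfrak b]=[\mathfrak a^2\mathcal A]\}.
\end{aligned}$$
Let $\varepsilon(\mathfrak a)$ be the vector of signs $(-1)^{\operatorname{ord}_{\tilde{\mathfrak q}}\mathfrak a}$.

**Theorem A** ([GL, Theorem 6.5]). *We have*
$$\begin{aligned}
\sum_{\varepsilon}\#E(R(\mathfrak a,\varepsilon,\ell))
&=\sum_{\mathfrak c\in\mathcal C}\#E(R(\mathfrak{ac},\varepsilon(\mathfrak{ac}),\ell))\\
&=\sum_{x\in X(p\ell^2)}\delta(x)\,\#S_1(\mathfrak a,x,\ell)
=w_K\sum_{x\in X(p\ell^2)}\delta(x)\,\#S_2(\mathfrak a,x,\ell).
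\end{aligned}$$

### The geometric formula

Let $p$ be unramified in $K$. Put $k=\overline{\mathbb F}_p$, $W=W(k)$ and $W_n=W/p^n$. We view CM types as subsets $\Phi\subset\operatorname{Hom}(O_K,W)$.

Let $\mathrm{CM}_\Phi(W_n)$ be the set of isomorphism classes of $g$-dimensional abelian schemes $A/W_n$ with an action of $O_K$ that has type $\Phi$ on $\operatorname{Lie}(A_k)$. As in [GL, §8.1], polarizations are not part of the data. Call $\Phi$ *superspecial* if some member of $\mathrm{CM}_\Phi(k)$ is a product of supersingular elliptic curves.

Let $\nu(A)$ be the number of isomorphism classes of abelian schemes over $W_n$ with $O_{K'}$-action that are $O$-linearly isomorphic to $A$. Put
$$I_n(\Phi)=\sum_{A\in \mathrm{CM}_\Phi(W_n)}[\operatorname{End}_O(A)^\times:O_{K'}^\times]\cdot\nu(A),$$
omitting the terms with $\nu(A)=0$.

**Theorem B** ([GL, Theorems 8.1 and 8.2]). *In the setting (P), for every superspecial $\Phi$ and every $n\ge1$,*
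$$I_n(\Phi)=\sum_{[\mathfrak a]\in\operatorname{Cl}(K)}\#E(R(\mathfrak a,\varepsilon(\mathfrak a),p^{n-1})).$$
*Hence the sum of $I_n(\Phi)$ over all superspecial types is the number of such types times the right side.*

Theorems A and B together are the main result of [GL]. We also prove the following, where $\rho(z)$ is the number of integral ideals of $K$ of norm $zO$.

**Theorem C.** *Let $p$ be unramified in $K$ and let $\Phi$ be superspecial. With no parity condition on $d$,*
$$I_n(\Phi)=\frac{w_K}{2}\sum_x\delta(x)\,\rho\!\left(\frac{m(x)}{p^{2n-1}}\right).$$
*Here $x$ runs over the elements of $X(p^{2n-1})$ for which the quaternion algebra $(d,-m(x))_L$ is isomorphic to $B_{p,L}$.*

### Previous work and what is new

For $L=\mathbb Q$ the formula is due to Gross–Zagier [GZ] and Dorman [Do]. Lauter–Viray [LV] treat arbitrary discriminants using explicit orders. Howard–Yang [HY] give an adelic proof of a refinement for coprime discriminants. For general $L$, the only proof I know is that of [GL]. It compares with ours as follows.

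| Task | In [GL] | Here |
|---|---|---|
| The explicit lattices are orders | Direct check of closure under multiplication, then a discriminant computation (§4) | At $\mathfrak q$ the lattice is $\operatorname{End}(O_{K,\mathfrak q})$ (Lemma 4) |
| Classification of orders | Six lemmas and the local embedding theory of Eichler orders (§5) | A line over $K_{\mathfrak q}$ has two lattices up to $L_{\mathfrak q}^\times$ (Lemma 1) |
| The weight $\delta(x)$ | Congruences and sign choices, for odd $d$ (§6) | One commutator identity, for all $d$ (Lemma 2) |
| Endomorphism rings | Nicole's theorem [Ni], a classification of Dieudonné modules and two matrix computations; for $n>1$, only $g=2$ (§7) | One recursion, for all $g$ and $n$ (Proposition 5) |

No result of [GL] or [Ni] is used below, and the CM fields need not be primitive. The only geometric inputs are the general facts (G1)–(G4) stated in §4.

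Several ideas are borrowed.

- The parameter $x$, the passage from elements to ideals, and the orbit count that ends the proof of Theorem B are as in [GZ] and [GL].
- Lemma 1(c) is a case of a conjugacy result of Gross [Gr2]. We prove it directly.
- Counting the orders that contain a given pair of elements is the viewpoint of [GKZ] and [Ri].
- A coordinate-free treatment of related sums over $\mathbb Q$ is in [Co].
- Proposition 5 extends the unramified case of Gross's theorem [Gr1]. Crystalline deformation theory is used for this purpose in [GL] and [Ho].

## 2. The count

Let $B\supset K$ be any totally definite quaternion algebra over $L$. Then $B=K\oplus B^-$, where
$$B^-=\{y\in B:\ ya=\bar ay\text{ for all }a\in K\}$$
is a line over $K$. Each $y\in B^-$ has reduced trace zero, so $y^2=-\operatorname{Nrd}y$.

For $\varphi\in B$, write
$$\sqrt d\,\varphi=\xi+y,\qquad \xi\in K,\ y\in B^-.$$
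Let $a=c+ut$ with $c,u\in L$. Then $\sqrt d\,\varphi a=a\xi+\bar ay$ and $a-\bar a=u\sqrt d$. Therefore
$$a\varphi-\varphi a=uy,\qquad \varphi a-\bar a\varphi=u\xi. \tag{1}$$
The same identities hold in every completion. We also have
$$\operatorname{Trd}\varphi=(\xi-\bar\xi)/\sqrt d,\qquad -d\operatorname{Nrd}\varphi=\mathrm N\xi+\operatorname{Nrd}y. \tag{2}$$

Call an order $R\subset B$ *admissible* if $R\supset O_K$ and $R_{\mathfrak q}\cong \mathrm{Mat}_2(O_{\mathfrak q})$ for all $\mathfrak q\mid d$. Put $M(R)=R\cap B^-$. This is an invertible $O_K$-module. The *level* of $R$ is the ideal of $O$ generated by the reduced norms of the elements of $M(R)$.

For a fractional ideal $\mathfrak a$ of $K$, put $R^{\mathfrak a}=\mathfrak a^{-1}R\mathfrak a$. At each prime $v$ this is a conjugate of $R_v$ by an element of $K_v^\times$. So $R^{\mathfrak a}$ is admissible of the same level, and
$$M(R^{\mathfrak a})=\mathfrak a^{-1}\bar{\mathfrak a}\,M(R).$$
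For the rest of this section, $R$ is admissible of level $\mathfrak n$, and $M=M(R)$.

**Lemma 1.**

(a) *If $\varphi\in R$, then $\xi\in O_K$ and $y\in M$. For $v\nmid d$ we have $R_v=O_{K,v}\oplus M_v$.*

(b) *The admissible orders $R'$ with $M(R')=M$ are the distinct orders $R^{\mathfrak c}$, for $\mathfrak c\in\mathcal C$.*

(c) *Every admissible order of level $\mathfrak n$ is of the form $R^{\mathfrak a}$.*

*Proof.* (a) Take $a=t$ in (1). For the second assertion, note that $\sqrt d$ is a unit at $v$.

(b) By (a), $R'$ and $R$ agree away from $d$. At $\mathfrak q$, write $R_{\mathfrak q}=\operatorname{End}(T)$ for a lattice $T$ in a plane over $L_{\mathfrak q}$. This plane is a line over the field $K_{\mathfrak q}$. Its $O_K$-stable lattices are therefore the $\pi^iT$, where $\pi$ is a uniformizer of $K_{\mathfrak q}$. Up to $L_{\mathfrak q}^\times$ there are exactly two of them. So $R'_{\mathfrak q}$ is $\operatorname{End}(T)$ or $\operatorname{End}(\pi T)$. Conjugation by $\tilde{\mathfrak q}$ exchanges these two orders, and it changes neither $M$ nor any other completion.

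(c) If $R'$ has level $\mathfrak n$, then $M(R')=\mathfrak fM$ with $\mathfrak f\bar{\mathfrak f}=O_K$. Hence $\mathfrak f=\mathfrak a^{-1}\bar{\mathfrak a}$, where $\mathfrak a$ is the denominator of $\mathfrak f$. Apply (b) to $R^{\mathfrak a}$. ∎

**Lemma 2.** *Suppose that $\varphi\in B$ has integral reduced trace and norm, that $\xi\in O_K$, and that $y\in M$. Then $\varphi$ lies in exactly $2^{\#\{\mathfrak q\,:\,\mathfrak q\mid\operatorname{Nrd}y\}}$ of the orders $R^{\mathfrak c}$, $\mathfrak c\in\mathcal C$.*

*Proof.* Away from $d$ there is no condition, by Lemma 1(a). At each $\mathfrak q$ we count how many of the two lattices $T$, $\pi T$ are stable under $\varphi$.

The lattice $T+\varphi T$ is stable under $\varphi$, because $\varphi^2\in O+O\varphi$. It is stable under $O_K$ by the second identity in (1). So it is some $\pi^iT$, and at least one of the two lattices is stable. By symmetry, suppose that $\varphi T\subset T$.

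Since $O_{K,\mathfrak q}=O_{\mathfrak q}[\pi]$, we have $\pi=c+ut$ with $u$ a unit. By (1),
$$\varphi\pi=\bar\pi\varphi+u\xi .$$
Now $\bar\pi\varphi T\subset\pi T$. So $\pi T$ is also stable exactly when $\pi\mid\xi$. By (2), this is equivalent to $\mathfrak q\mid\operatorname{Nrd}y$. ∎

**Proposition 3.** *We have*
$$\sum_{\mathfrak c\in\mathcal C}\#E(R^{\mathfrak c})=\sum_{x\in X(\mathfrak n)}\delta(x)\,\#\{y\in M:\operatorname{Nrd}y=m(x)\}.$$
*The last cardinality is $w_K$ times the number of integral ideals $\mathfrak b$ such that $\mathrm N\mathfrak b=m(x)\mathfrak n^{-1}$ and $\mathfrak bM$ is free over $O_K$.*

*Proof.* Put $x=\operatorname{Tr}\xi$. By (2), $\varphi$ has the same trace and norm as $\omega$ exactly when
$$\xi=\frac{x+\operatorname{Tr}(\omega)\sqrt d}{2}=\frac{x-\operatorname{Tr}(t)\operatorname{Tr}(\omega)}2+\operatorname{Tr}(\omega)\,t
\qquad\text{and}\qquad\operatorname{Nrd}y=m(x). \tag{3}$$
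So these $\varphi$ correspond bijectively to the pairs $(x,y)\in L\times B^-$ with $\operatorname{Nrd}y=m(x)$. Moreover $\xi\in O_K$ is equivalent to the congruence in the definition of $X(\mathfrak n)$.

If $\varphi$ lies in some $R^{\mathfrak c}$, then $y\in M$ and $x\in X(\mathfrak n)$, by Lemma 1(a) and definiteness. Conversely, if $y\in M$ and $x\in X(\mathfrak n)$, then $\varphi$ lies in exactly $\delta(x)$ of the $R^{\mathfrak c}$, by Lemma 2. This proves the formula.

For the last statement, send $y$ to the ideal $\mathfrak b$ defined by $O_Ky=\mathfrak bM$. Conversely, let $\mathfrak b$ be as in the statement. A generator of $\mathfrak bM$ has reduced norm $m(x)$ times a totally positive unit. That unit is a square, so some generator has reduced norm $m(x)$. This generator is unique up to a unit of $K$ of norm $1$. By Kronecker's theorem, these units are the roots of unity. ∎

## 3. Proof of Theorem A

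**Lemma 4.** *The lattice $R=R(\mathfrak a,\varepsilon,\ell)$ is an admissible order, independent of the choice of $\lambda$. It has level $p\ell^2$, and $M(R)=\mathfrak mj$ with $\mathfrak m=\ell\mathcal A^{-1}\mathfrak a^{-1}\bar{\mathfrak a}$. For every nonzero integral ideal $\mathfrak c$,*
$$R(\mathfrak a,\varepsilon,\ell)^{\mathfrak c}=R(\mathfrak{ac},\ \varepsilon\cdot\varepsilon(\mathfrak c),\ \ell). \tag{4}$$

*Proof.* For $v\nmid d$, the definition reads $R_v=O_{K,v}\oplus\mathfrak m_vj$. This is a ring, since $\mathfrak m\bar{\mathfrak m}j^2=p\ell^2O_K$.

At $\mathfrak q$, the ideal $\mathfrak m$ is trivial. Since $\mathfrak q\nmid2$, the element $\sqrt d$ is a uniformizer of $K_{\mathfrak q}$, and Hensel's lemma gives $\mu\in O_{\mathfrak q}^\times$ with $\mu^2=\alpha_0p$ and $\mu\equiv\varepsilon_{\mathfrak q}\lambda_{\mathfrak q}\bmod \mathfrak q$. Thus
$$R_{\mathfrak q}=\{\alpha+\beta j:\ \alpha-\mu\beta\in O_{K,\mathfrak q},\ \ \beta\sqrt d\in O_{K,\mathfrak q}\}.$$
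Identify $B_{\mathfrak q}$ with $\operatorname{End}_{L_{\mathfrak q}}(K_{\mathfrak q})$ by letting $K_{\mathfrak q}$ act by multiplication and $j$ by $z\mapsto-\mu\bar z$. For $\varphi=\alpha+\beta j$ we get
$$\varphi(1)=\alpha-\mu\beta,\qquad \varphi(t)-t\varphi(1)=\mu\beta\sqrt d .$$
Hence $R_{\mathfrak q}=\operatorname{End}_{O_{\mathfrak q}}(O_{K,\mathfrak q})$.

These local descriptions give everything except (4). Away from $d$, conjugation by $\mathfrak c$ multiplies $\mathfrak m$ by $\mathfrak c^{-1}\bar{\mathfrak c}$. At $\mathfrak q$, conjugation by the uniformizer $\sqrt d$ sends $j$ to $-j$, and so reverses $\varepsilon_{\mathfrak q}$. This proves (4). ∎

*Proof of Theorem A.* Put $R=R(\mathfrak a,\varepsilon(\mathfrak a),\ell)$. As $\mathfrak c$ runs over $\mathcal C$, the vector $\varepsilon(\mathfrak c)$ runs once over all sign vectors. By (4), the first two sums in the theorem both equal $\sum_{\mathfrak c\in\mathcal C}\#E(R^{\mathfrak c})$.

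Now apply Proposition 3. Writing $y=\ell\gamma j$ identifies $\{y\in M(R):\operatorname{Nrd}y=m(x)\}$ with $S_1(\mathfrak a,x,\ell)$. Since $\mathfrak a\bar{\mathfrak a}$ is principal, $\mathfrak bM(R)$ is free exactly when $[\mathfrak b]=[\mathfrak a^2\mathcal A]$. This gives $S_2(\mathfrak a,x,\ell)$. ∎

## 4. Proof of Theorem B

For an abelian variety $A/k$, let $T_r$ be its Tate module at a prime $r\ne p$. Let $D$ be its covariant Dieudonné module, normalized so that $\operatorname{Lie}A=D/VD$. The operator $V$ is $\sigma^{-1}$-linear, where $\sigma$ is the Frobenius of $W$. We use four standard facts.

**(G1)** For every $\Phi$, the set $\mathrm{CM}_\Phi(k)$ is nonempty: one reduces a CM abelian variety from characteristic zero. For each of its members, $T_r$ is free of rank one over $O_K\otimes\mathbb Z_r$, and $D$ is free of rank one over $O_K\otimes W$. See [ST] and [CCO, Ch. 1].

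**(G2)** A quasi-homomorphism is integral at $r$ exactly when it respects the lattices $T_r$, and integral at $p$ exactly when it respects the lattices $D$. Abelian varieties with a quasi-isogeny to $A$ correspond to families of lattices $T_r'\subset T_r[1/r]$ and $D'\subset D[1/p]$, where $T'_r=T_r$ for almost all $r$ and $D'$ is stable under $F$ and $V$. See [CCO, Ch. 1].

**(G3)** $A$ is a product of supersingular elliptic curves exactly when $V^2D=pD$ [Oo]. By Deuring's theorem, all such products of dimension $g$ are isogenous and have endomorphism algebra $\mathrm{Mat}_g(B_{p,\infty})$.

**(G4)** Lifts of such an $A$ to $W_n$ correspond to direct summands of $D/p^nD$ that lift $VD/pD$. A homomorphism lifts, necessarily uniquely, exactly when it respects these summands. For odd $p$, the case considered in [GL], this is the theory of Serre–Tate and Grothendieck–Messing [Me, Ch. V]. For $p=2$, replace Grothendieck–Messing by Zink's deformation theory of formal $p$-divisible groups [Zi].

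**Proposition 5.** *Let $p$ be unramified in $K$, let $\Phi$ be superspecial, and let $A\in\mathrm{CM}_\Phi(k)$.*

(a) *$A$ lifts uniquely to $W_n$ with its $O_K$-action. The ring $R_n$ of $O$-linear endomorphisms of the lift is an admissible order of level $p^{2n-1}$ in $B_{p,L}$, and $R_n=O_K+p^{n-1}R_1$.*

(b) *There is a bijection $[\mathfrak a]\mapsto A^{\mathfrak a}$ from $\operatorname{Cl}(K)$ to $\mathrm{CM}_\Phi(W_n)$ such that $\operatorname{End}_O(A^{\mathfrak a})\cong R_n^{\mathfrak a}$.*

*Proof.* By (G1), $D=\bigoplus_\psi D_\psi$, where $D_\psi$ has rank one and $O_K$ acts on it through $\psi:O_K\to W$. The $\sigma$-orbits of the $\psi$ correspond to the primes of $K$ above $p$. Write $\bar\psi(a)=\psi(\bar a)$, and let $e$ be the indicator function of $\Phi$. Having type $\Phi$ means
$$VD_{\sigma\psi}=p^{e(\psi)}D_\psi\qquad\text{for all }\psi. \tag{5}$$
By (G3), $A$ is therefore a product of supersingular elliptic curves exactly when
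$$e(\psi)+e(\sigma\psi)=1\qquad\text{for all }\psi. \tag{6}$$
This condition depends only on $\Phi$, so it holds for every member of $\mathrm{CM}_\Phi(k)$.

The algebra $B=R_1\otimes\mathbb Q$ is the centralizer of $L$ in $\mathrm{Mat}_g(B_{p,\infty})$. By Skolem–Noether we may assume $L\subset\mathrm{Mat}_g(\mathbb Q)$. Hence $B\cong B_{p,L}$.

*The lift.* The only $O_K$-stable summand of $D/p^nD$ that lifts $VD/pD$ is
$$\mathrm{Fil}_n=\bigoplus_{\psi\in\Phi}D_{\bar\psi}/p^nD_{\bar\psi}.$$
By (G4), the lift exists and is unique, and $R_n$ is the stabilizer of $\mathrm{Fil}_n$ in $R_1$. In particular $R_n\supset O_K+p^nR_1$.

*Primes $v\nmid p$.* The $v$-part of the Tate module is isomorphic to $O_{K,v}$. Comparing dimensions gives $B_v=\operatorname{End}_{L_v}(K_v)$, and then (G2) gives $R_{n,v}=\operatorname{End}_{O_v}(O_{K,v})$. Since $d$ is prime to $p$, the order $R_n$ is admissible. The map $z\mapsto\bar z$ lies in $M(R_n)_v$ and has reduced norm $-1$. So the level is prime to $v$.

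*Primes above $p$.* Take a nonzero $y\in B^-$, and define integers $b(\psi)$ by
$$yD_{\bar\psi}=p^{e(\psi)+b(\psi)}D_\psi .$$
Using (5), (6) and $e(\psi)+e(\bar\psi)=1$, we find
$$VyD_{\sigma\bar\psi}=p^{1+b(\sigma\psi)}D_\psi,\qquad yVD_{\sigma\bar\psi}=p^{1+b(\psi)}D_\psi .$$
Since $Vy=yV$, the function $b$ is constant on $\sigma$-orbits. After multiplying $y$ by an element of $K^\times$ with suitable valuations above $p$, we may assume $b=0$. Then $y^2D=pD$, so $\operatorname{Nrd}(y)/p$ is a unit at every prime above $p$.

For $a\in K$, the element $ay$ preserves both $D$ and $\mathrm{Fil}_n$ exactly when
$$\operatorname{ord}_p\psi(a)\ge0\quad(\psi\notin\Phi)\qquad\text{and}\qquad \operatorname{ord}_p\psi(a)+1\ge n\quad(\psi\in\Phi).$$
Every $\sigma$-orbit meets $\Phi$, by (6). So these conditions say that $a\in p^{n-1}O_{K,p}$. Thus
$$M(R_n)_p=p^{n-1}O_{K,p}\,y,$$
and the level is $p^{2n-1}$. Lemma 1(a) gives $R_n=O_K+p^{n-1}R_1$ above $p$, and away from $p$ both sides equal $R_1$. This proves (a).

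*Proof of (b).* Let $A^{\mathfrak a}$ be the abelian variety with lattices $\mathfrak a^{-1}T_r$ and $\mathfrak a^{-1}D$. It has type $\Phi$, and its ring of $O$-linear endomorphisms is $R_1^{\mathfrak a}$. By (a), the corresponding ring for its unique lift is $O_K+p^{n-1}R_1^{\mathfrak a}=R_n^{\mathfrak a}$.

Conversely, every member of $\mathrm{CM}_\Phi(k)$ has a quasi-isogeny to $A$ by (G3). By Skolem–Noether we may take it to be $K$-linear. By (G1), the Tate modules of this member are then ideal multiples of the $T_r$. Its Dieudonné module is $\bigoplus p^{c(\psi)}D_\psi$ for some integers $c(\psi)$. Equation (5) holds for both varieties, which forces $c(\sigma\psi)=c(\psi)$. So this module is also an ideal multiple of $D$, and the variety is some $A^{\mathfrak a}$.

Finally, $K$ is its own centralizer in $B$. So $A^{\mathfrak a}$ and $A^{\mathfrak b}$ are $O_K$-linearly isomorphic exactly when $[\mathfrak a]=[\mathfrak b]$. ∎

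*Proof of Theorem B.* Let $A\in\mathrm{CM}_\Phi(W_n)$ and $R=\operatorname{End}_O(A)$. The elements of $E(R)$ are the ways of extending the $O$-action on $A$ to $O_{K'}$. Two of them give isomorphic objects exactly when they are conjugate under $R^\times$. So there are $\nu(A)$ conjugacy classes. The stabilizer of $\varphi$ is $R^\times\cap L(\varphi)\cong O_{K'}^\times$, and its index $[R^\times:O^\times]/[O_{K'}^\times:O^\times]$ does not depend on $\varphi$. Hence the term of $I_n(\Phi)$ indexed by $A$ is $\#E(R)$. By Proposition 5(b),
$$I_n(\Phi)=\sum_{[\mathfrak a]\in\operatorname{Cl}(K)}\#E(R_n^{\mathfrak a}). \tag{7}$$

By Skolem–Noether, identify $R_n\otimes\mathbb Q$ with the algebra (P), compatibly with $K$. The orders $R_n$ and $R_*=R(O_K,\varepsilon(O_K),p^{n-1})$ are both admissible of level $p^{2n-1}$. By Lemma 1(c), $R_n=R_*^{\mathfrak b}$ for some $\mathfrak b$. So replacing $R_n$ by $R_*$ only permutes the terms of (7). By (4), $R_*^{\mathfrak a}=R(\mathfrak a,\varepsilon(\mathfrak a),p^{n-1})$. ∎

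This completes the proof of the Goren–Lauter theorem.

**Remark 6 (the standing hypotheses).** Condition (6) says that membership in $\Phi$ alternates along each $\sigma$-orbit. Let $\mathfrak p\mid p$ be a prime of $L$ of residue degree $f$.

- If $\mathfrak p$ is inert in $K$, there is one orbit above it, of length $2f$, and $\bar\psi=\sigma^f\psi$. So $f$ must be odd.
- If $\mathfrak p$ splits in $K$, there are two conjugate orbits of length $f$. So $f$ must be even.

When the parity is right, there are exactly two choices above $\mathfrak p$. Thus superspecial types exist precisely under the splitting hypothesis of [GL], and their number is then $2^{\#\{\mathfrak p\mid p\}}$.

In that case a presentation (P) exists. Every ideal class contains infinitely many primes of degree one. So we may choose such a prime $\mathcal A$, prime to $2pd$, with $\mathcal AM(R_1)=O_Kj$ for some $j$. Then $j^2=\alpha_0p$, where $\alpha_0$ is a totally negative generator of $\mathrm N\mathcal A$. Since $B_{\mathfrak q}$ is split, the $\mathfrak q$-adic unit $j^2$ is a norm from $K_{\mathfrak q}$. It is therefore a square modulo $\mathfrak q$. The further congruences imposed on $\alpha_0$ in [GL] are allowed in Theorems A and B, but are not needed.

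## 5. Proof of Theorem C

Neither §2 nor equation (7) uses the parity of $d$. Put $R=R_n$, $M=M(R)$ and $\mathfrak n=p^{2n-1}O$.

Fix $x\in X(\mathfrak n)$. Let $E_x$ be the set of $\varphi\in B$ that satisfy (3) for this $x$. It is nonempty exactly when some $y\in B^-$ has $y^2=-m(x)$, that is, when $B\cong(d,-m(x))_L$. Assume this.

The group $K^\times$ acts on the pairs $(\mathfrak a,\varphi)$ with $\varphi\in E_x\cap R^{\mathfrak a}$ by
$$(\mathfrak a,\varphi)\mapsto(u\mathfrak a,\ u^{-1}\varphi u).$$
This multiplies $y$ by $\bar u/u$. By Hilbert's Theorem 90, $K^\times$ is transitive on $E_x$, with stabilizer $L^\times$. We count the orbits of pairs in two ways.

First fix $\mathfrak a$ in its class. For $u\in O_K^\times$, the norm $u\bar u$ is the square of a unit of $O$. So $O_K^\times$ is generated by $O^\times$ and the roots of unity, and $[O_K^\times:O^\times]=w_K/2$. The number of orbits is therefore
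$$\frac2{w_K}\sum_{[\mathfrak a]}\#(E_x\cap R^{\mathfrak a}).$$

Now fix $\varphi\in E_x$ instead. The number of orbits is the number of fractional ideals $\mathfrak a$, modulo $L^\times$, with $\varphi\in R^{\mathfrak a}$. For any $\mathfrak a$, define $\mathfrak b$ by
$$O_Ky=\mathfrak b\,\mathfrak a^{-1}\bar{\mathfrak a}M.$$
As in Lemma 1(c), every fractional ideal $\mathfrak b$ of norm $m(x)\mathfrak n^{-1}$ occurs. The set $\mathcal C$ represents the conjugation-invariant ideals modulo $L^\times$, so each fibre of $\mathfrak a\mapsto\mathfrak b$ has the form $\{\mathfrak{ac}:\mathfrak c\in\mathcal C\}$. By Lemmas 1(a) and 2, applied to $R^{\mathfrak a}$, this fibre contributes $\delta(x)$ if $\mathfrak b$ is integral and $0$ otherwise. The number of orbits is therefore $\delta(x)\,\rho(m(x)/p^{2n-1})$.

Equate the two counts, sum over $x$, and use (7). ∎

**Example.** Take $L=\mathbb Q$, $d=-4$, $d'=-7$, $p=3$ and $n=1$. The values $x=\pm2$ give $m=6$ and $\delta=2$. The values $x=\pm4$ give $m=3$ and $\delta=1$. All four satisfy $(d,-m)_{\mathbb Q}\cong B_{3,\infty}$, so Theorem C gives $I_1=2(2\cdot2+2\cdot1)=12$.

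Directly, we may take $R_1=\mathbb Z[i]+\mathbb Z[i]\frac{1+j}2$ with $j^2=-3$. Its elements of trace $1$ and norm $2$ are $\frac12(1\pm2i\pm j)$ and $\frac12(1\pm i\pm j\pm ij)$, which are twelve in all.
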